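\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\calM}{\mathcal M}
\newcommand{\p}{\mathfrak p}
\newcommand{\brak}[1]{[\![ #1 ]\!]}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

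\begin{document}
\title{Bounding denominators at the cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zywina's algorithm for computing the Atkin--Lehner operator $W_N$ rests on an explicit bound for the denominators of $f|W_N$, where $f\in M_k(\Gamma_1(N))$ has an integral $q$-expansion. We give a short proof of this bound that uses no integral models of modular curves and no algebraic modular forms. It consists of a division with remainder by an eta quotient and one application of a Hecke operator. The same argument bounds the denominators at every cusp.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ and $N$ be positive integers, and let $f$ be a modular form of weight $k$ on $\Gamma_1(N)$ with integral Fourier coefficients. The image of $f$ under the Atkin--Lehner operator $W_N$ can have denominators. Zywina \cite{Zyw} bounded them explicitly, and this is the theorem that lets him recover the exact matrix of $W_N$ from a numerical approximation. In this note we prove his theorem by working directly with $q$-expansions. The statements are in \S\ref{SS:results}, and \S\ref{SS:related} compares the argument with earlier ones. The proof occupies \S\ref{S:diamond} and \S\ref{S:integrality}. In \S\ref{S:algorithm}, we deduce the validity of the algorithm.

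\subsection{Background and notation}\label{SS:background}

Our conventions agree with \cite{Zyw}. A matrix $\gamma=\mat abcd\in \GL_2^+(\RR)$ acts in weight $k$ by $(f|\gamma)(\tau)=\det(\gamma)^{k/2}(c\tau+d)^{-k}f(\gamma\tau)$; a modular form is always slashed in its own weight. Put $q=e^{2\pi i\tau}$, $q_N=e^{2\pi i \tau/N}$ and $\zeta_N=e^{2\pi i/N}$. Given a congruence subgroup $\Gamma$ and a ring $R\subseteq \CC$, we write $M_k(\Gamma,R)$ for the set of forms in $M_k(\Gamma)$ with Fourier coefficients in $R$. We will use the level one forms $E_4\in 1+q\ZZ\brak{q}$ and $\Delta=q\prod_{n\geq 1}(1-q^n)^{24}$.

Take $f=\sum_n a_n(f)q^n\in M_k(\Gamma_1(N))$. The diamond operators are given by $f|\ang{d}=f|\gamma$, where $\gamma\in\Gamma_0(N)$ has lower right entry congruent to $d$ modulo $N$. With $S=\mat0{-1}10$, the Atkin--Lehner operator is given by
\begin{equation}\label{E:W}
(f|W_N)(\tau)=\tau^{-k}f(-1/(N\tau))=N^k\,(f|S)(N\tau).
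\end{equation}
It preserves $M_k(\Gamma_1(N))$ and $M_k(\Gamma_0(N))$, and its square is multiplication by $(-N)^k$.

We take for granted two classical facts, namely bounded denominators and the Galois action on Fourier coefficients. Neither gives any estimate for a denominator. Both are also background in \cite{Zyw}, where they are needed to make sense of the statement of Theorem~\ref{T:valuation} below.

\begin{prop}[Shimura]\label{P:Shimura}
Let $f\in M_k(\Gamma(N))$.
\begin{enumerate}
\item The Fourier coefficients of $f$ lie in a finitely generated additive subgroup of $\CC$.
\item Let $\sigma\in\Aut(\CC)$ satisfy $\sigma(\zeta_N)=\zeta_N^\lambda$. Applying $\sigma$ to the coefficients of $f$ gives a form $\sigma(f)\in M_k(\Gamma(N))$. For $\gamma=\mat abcd\in\SL_2(\ZZ)$, we have $\sigma(f|\gamma)=\sigma(f)|\gamma_\lambda$, where $\gamma_\lambda\in \SL_2(\ZZ)$ is congruent to $\mat{a}{\lambda b}{\lambda^{-1}c}{d}$ modulo $N$.
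\end{enumerate}
\end{prop}
\begin{proof}
The space of cusp forms $S_{k+12}(\Gamma_1(N^2))$ has a basis in $\ZZ\brak{q}$ by \cite[Theorem~3.52]{Shi71}. It contains $\Delta(N\tau) f(N\tau)$, and $1/\Delta$ has integer coefficients, so (i) follows. Part (ii) is \cite[Theorem~8]{Shi75}, in the form stated in \cite[Theorem~3.1]{BN}.
\end{proof}

Let $K\subseteq\CC$ be a number field with $\zeta_N\in K$, and let $\p$ be a prime of $\OO_K$ lying over the rational prime $p$. Let $v_\p$ be the $\p$-adic valuation of $K$ with $v_\p(p)=1$. For a series with coefficients in $K$, we write $v_\p$ for the infimum of the valuations of its coefficients. By Proposition~\ref{P:Shimura}, the space $M_k(\Gamma(N),K)$ is stable under $\SL_2(\ZZ)$, and $v_\p$ is finite on its non-zero elements.

\subsection{The results}\label{SS:results}

Put
\[
B_{k,N}=\prod_{p|N}p^{\lceil k/(p-1)\rceil}\quad\text{ and }\quad C_{k,N}=\prod_{p|N}p^{\lfloor k/(p-1)\rfloor}.
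\]
The next two statements are Theorems~3.1 and 3.3 of \cite{Zyw}; we have added his Lemma~3.2 to the second.

\begin{thm}[Zywina]\label{T:integrality}
Suppose that $f\in M_k(\Gamma_1(N))$ has algebraic integer coefficients.
\begin{enumerate}
\item The form $B_{k,N}\cdot f|W_N$ has algebraic integer coefficients.
\item If $f\in M_k(\Gamma_0(N))$, then so does $C_{k,N}\cdot f|W_N$.
\end{enumerate}
\end{thm}

\begin{thm}[Zywina]\label{T:valuation}
Let $f\in M_k(\Gamma_1(N),K)$ be non-zero. If $p$ divides $N$, then
\[
\Big|v_\p(f|W_N)-v_\p(f)-\frac k2\, v_p(N)\Big|\leq \frac k2\, v_p(N)+\frac{k}{p-1}.
\]
Otherwise, $v_\p(f|W_N)=v_\p(f)$.
\end{thm}

We deduce both from one inequality. For $\gamma\in\SL_2(\ZZ)$ with lower left entry $c$, set
\[
e=v_p\big(N/\gcd(c,N)\big)\quad\text{ and }\quad
\delta_p(\gamma)=\begin{cases} 0 & \text{ if $e=0$},\\ e+\frac1{p-1} & \text{ if $e\geq 1$}.\end{cases}
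\]

\begin{thm}\label{T:cusps}
For all $f\in M_k(\Gamma(N),K)$ and $\gamma\in\SL_2(\ZZ)$, we have
\[
v_\p(f|\gamma)\geq v_\p(f)-k\,\delta_p(\gamma).
\]
\end{thm}

The idea is that the eta quotient
\begin{equation}\label{E:h}
h(\tau)=\prod_{d|N}\Delta(d\tau)^{d\,\mu(N/d)}
\end{equation}
satisfies this inequality with equality; here $\mu$ is the M\"obius function. A form on $\Gamma_0(N)$ whose weight is a large multiple of $12$ can be divided by $h$ with a remainder of level one. This gives the inequality for such forms up to an error that is independent of the weight, and passing to high powers of $f$ removes the error.

\begin{example}
For $N=2$, we have $h=\Delta(2\tau)^2/\Delta(\tau)$ and $h|W_2=2^{-12}\Delta(\tau)^2/\Delta(2\tau)$, while $B_{12,2}=C_{12,2}=2^{12}$. For general $N$, the powers of $h$ show that Theorem~\ref{T:cusps} is sharp for all $\gamma$ and $\p$ whenever $12\varphi(N)$ divides $k$; see Lemma~\ref{L:h}.
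\end{example}

\subsection{Some related results}\label{SS:related}

For $f\in M_k(\Gamma_0(p),\QQ)$, Theorem~\ref{T:valuation} is due to Deligne and Rapoport \cite[VII, Proposition~3.20]{DR}, who used intersection theory on the moduli stack over $\ZZ$. Zywina reduces to their result in four further steps. These steps use a second result of Deligne and Rapoport \cite[VII, Corollaire~3.12]{DR}, as well as Katz's algebraic modular forms \cite{Katz}, which supply the integrality of the diamond operators and of $W_N$ away from $N$. None of these results is assumed here.

The intersection-theoretic method was extended to general $\Gamma_0(N)$ by Conrad \cite[Appendix~B]{BDP} and to $\Gamma(N)$ by Kling \cite{Kling}. For even $k$, and with a prime-to-$p$ level of at least $3$, Kling obtains the bound $k(v_p(N)+1/(p-1))$ at all cusps. This is the maximum over $\gamma$ of the bound in Theorem~\ref{T:cusps}, and it gives another route to Theorem~\ref{T:valuation}. For newforms on $\Gamma_0(N)$, \v{C}esnavi\v{c}ius, Neururer and Saha \cite{CNS} prove bounds by local representation theory.

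Several of our ingredients are borrowed. Division by an eta quotient that vanishes only at $\infty$, with a level one remainder, is Scholl's method for proving that rings of modular forms are finitely generated \cite{Scholl}; see also \cite[\S4]{Rus1} and \cite[Lemma~14]{RW}. In prime level, Rustom \cite{Rus2} computed the valuation of the Atkin--Lehner transform of such a quotient in order to study generators of these rings. Removing a constant by taking powers is the familiar tensor power trick. The products over cosets in Cases 2 and 3 of \S\ref{SS:proof cusps} are adapted from \cite[\S3.2]{Zyw}. Our contribution is the observation that Scholl's division already forces the sharp bound, together with the Hecke operator proof of Lemma~\ref{L:diamond}. The statement of that lemma is well known, but we do not know a reference for this proof.

\section{Arithmetic of the diamond operators}\label{S:diamond}

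Fix $K$ and $\p$ as in \S\ref{SS:background} and write $v=v_\p$. Let $R\subseteq K$ be the valuation ring of $v$ and let $\pi$ be a uniformizer. Since $(R/\pi R)\brak{q_N}$ is a domain, we have $v(fg)=v(f)+v(g)$ for modular forms $f$ and $g$ on $\Gamma(N)$ with coefficients in $K$. We begin with a qualitative version of Sturm's bound.

\begin{lemma}\label{L:finite}
The $R$-module $L=M_k(\Gamma_1(N),R)$ is finitely generated. There is an integer $n_0\geq 0$ such that $v(f)=\min_{n\leq n_0}v(a_n(f))$ for all $f\in M_k(\Gamma_1(N),K)$.
\end{lemma}
\begin{proof}
Since $M_k(\Gamma_1(N))$ has finite dimension, truncating $q$-expansions far enough out embeds $L$ in a free $R$-module of finite rank. So $L$ is finitely generated, and its image in $(R/\pi R)\brak{q}$ is a finite set. Let $n_0$ be an upper bound for the orders of vanishing of the non-zero series in this set. The formula then holds when $v(f)=0$, and hence in general by scaling.
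\end{proof}

\begin{lemma}\label{L:diamond}
The diamond operators preserve $M_k(\Gamma_1(N),R)$.
\end{lemma}
\begin{proof}
Multiplication by $\Delta$ commutes with the diamond operators and does not change $v$, so it is enough to treat cusp forms $f\in M_k(\Gamma_1(N),R)$. Take $n_0$ as in Lemma~\ref{L:finite}. By the Chinese remainder theorem, every class in $(\ZZ/N\ZZ)^\times$ contains a positive integer prime to $pN\cdot n_0!$. It therefore suffices to consider $\ang{\ell}$ for a prime $\ell>n_0$ that does not divide $pN$.

The Hecke operator $T_\ell$ preserves $M_k(\Gamma_1(N))$, and by \cite[Proposition~5.2.2]{DS} we have
\[
f|T_\ell=\sum_{n\geq 1}a_{\ell n}(f)\,q^n+\ell^{k-1}\sum_{n\geq 1}a_n(f|\ang{\ell})\,q^{\ell n}.
\]
The first sum lies in $R\brak{q}$. The second lies in $q^\ell K\brak{q}$, so it does not affect the coefficients of index at most $n_0$. Lemma~\ref{L:finite} now shows that $f|T_\ell\in R\brak{q}$. Subtracting the first sum and using $\ell\in R^\times$, we find that every $a_n(f|\ang{\ell})$ lies in $R$.
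\end{proof}

\section{Integrality of coefficients}\label{S:integrality}

We keep the notation of \S\ref{S:diamond}.

\subsection{The eta quotient}

Put
\[
w=12\sum_{d|N}d\,\mu(N/d)=12\varphi(N)\quad\text{ and }\quad m=\sum_{d|N}d^2\mu(N/d)=N^2\prod_{\ell|N}(1-\ell^{-2}),
\]
where $\ell$ runs over primes. Note that $12m\geq w$. The function $h$ of (\ref{E:h}) transforms with weight $w$ under $\Gamma_0(N)$, has no zeros or poles on the upper half plane, and has its $q$-expansion in $q^m(1+q\ZZ\brak{q})$.

\begin{lemma}\label{L:h}
Let $\gamma\in\SL_2(\ZZ)$. If $\gamma\notin\Gamma_0(N)$, then $h|\gamma$ is a power series in $q_N$ with non-zero constant term. In all cases, $v(h|\gamma)=-w\,\delta_p(\gamma)$.
\end{lemma}
\begin{proof}
Let $c$ be the lower left entry of $\gamma$. Take $d|N$ and put $t=\gcd(c,d)$. The first column of $\mat d001\gamma$ has greatest common divisor $t$, so this matrix lies in $\SL_2(\ZZ)\mat tu0{d/t}$ for some $u\in\ZZ$. Hence
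\[
\Delta(d\tau)|\gamma=(t/d)^{12}\,\Delta\big((t^2\tau+tu)/d\big),
\]
which is $(t/d)^{12}q^{t^2/d}$ times a unit of $\ZZ[\zeta_N]\brak{q_N}$. So $h|\gamma$ is such a unit times $\kappa\, q^\nu$, where
\[
\nu=\sum_{d|N}\mu(N/d)\gcd(c,d)^2\quad\text{ and }\quad \kappa=\prod_{d|N}\big(d/\gcd(c,d)\big)^{-12d\,\mu(N/d)}.
\]
By multiplicativity, $\nu=\prod_{\ell^r\|N}\big(\gcd(c,\ell^r)^2-\gcd(c,\ell^{r-1})^2\big)$, and this is zero unless $N$ divides $c$.

It remains to compute $v_p(\kappa)$. Let $e=v_p(N/\gcd(c,N))$. If $e=0$, then every $d/\gcd(c,d)$ is prime to $p$ and $v_p(\kappa)=0$. Suppose that $e\geq1$, and write $N=p^rN'$ with $p\nmid N'$. Only the divisors $d=p^rd'$ and $d=p^{r-1}d'$ with $d'|N'$ contribute, and for these $v_p(d/\gcd(c,d))$ equals $e$ and $e-1$, respectively. Therefore,
\[
v_p(\kappa)=-12\varphi(N')\big(p^re-p^{r-1}(e-1)\big)=-w\Big(e+\frac1{p-1}\Big).\qedhere
\]
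\end{proof}

\subsection{Proof of Theorem~\ref{T:cusps}}\label{SS:proof cusps}

Fix $\gamma$ and put $\delta=\delta_p(\gamma)$. By scaling, it suffices to show that $v(f|\gamma)\geq -k\delta$ for every non-zero $f\in M_k(\Gamma(N),R)$.

\medskip
\noindent $\bullet$ \textbf{Case 1}: \emph{$f$ is modular on $\Gamma_0(N)$.}

We claim that there is a constant $C\geq 0$ such that
\begin{equation}\label{E:up to constant}
v(F|\gamma)\geq -12n\delta-C\quad\text{ for all $n\geq 0$ and all $F\in M_{12n}(\Gamma_0(N),R)$}.
\end{equation}
The modules with $n<m$ are finitely generated by Lemma~\ref{L:finite} (for $n=0$ the module is $R$). Choose $C\geq 0$ so that (\ref{E:up to constant}) holds for finite sets of generators; it then holds for all $F$ with $n<m$.

Now let $n\geq m$ and argue by induction. The level one forms $\Delta^iE_4^{3(n-i)}$ with $0\leq i<m$ lie in $q^i(1+q\ZZ\brak{q})$. So some $R$-linear combination $G$ of them satisfies $F-G\in q^mR\brak{q}$. The quotient $F_1=(F-G)/h$ lies in $R\brak{q}$. It is holomorphic on the upper half plane and, by Lemma~\ref{L:h}, at the cusps other than $\infty$. Thus $F_1\in M_{12n-w}(\Gamma_0(N),R)$. Since $G$ has level one,
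\[
F|\gamma=G+(h|\gamma)\cdot(F_1|\gamma).
\]
Lemma~\ref{L:h} and the inductive hypothesis give
\[
v(F|\gamma)\geq\min\{0,\,-w\delta-(12n-w)\delta-C\}=-12n\delta-C,
\]
which proves the claim.

Taking $F=f^{12j}$ in (\ref{E:up to constant}) gives $v(f|\gamma)\geq -k\delta-C/(12j)$. Now let $j\to\infty$.

\medskip
\noindent $\bullet$ \textbf{Case 2}: \emph{$f$ is modular on $\Gamma_1(N)$.}

The form $f$ is a root of
\[
\prod_{d\in(\ZZ/N\ZZ)^\times}(x-f|\ang{d})=x^n+b_1x^{n-1}+\cdots+b_n,
\]
where $n=\varphi(N)$. The group $\Gamma_0(N)$ permutes the forms $f|\ang{d}$, so $b_i\in M_{ki}(\Gamma_0(N),R)$ by Lemma~\ref{L:diamond}. From $(f|\gamma)^n=-\sum_{i=1}^n (b_i|\gamma)(f|\gamma)^{n-i}$, we see that $i\, v(f|\gamma)\geq v(b_i|\gamma)$ for some $i\geq 1$. By Case 1, the right hand side is at least $-ki\delta$.

\medskip
\noindent $\bullet$ \textbf{Case 3}: \emph{$f$ is arbitrary.} (Theorems~\ref{T:integrality} and \ref{T:valuation} do not need this case.)

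The forms $f(\tau+j)$ with $0\leq j<N$ have coefficients in $R$ and are permuted by $\Gamma_1(N)$. Repeat the preceding argument with these in place of the $f|\ang{d}$, using Case 2 in place of Case 1. \qed

\subsection{Proof of Theorem~\ref{T:valuation}}

Put $\epsilon=1/(p-1)$ if $p|N$, and $\epsilon=0$ otherwise. Then $\delta_p(S)=v_p(N)+\epsilon$. By (\ref{E:W}) and Theorem~\ref{T:cusps}, the form $f|W_N$ has coefficients in $K$ and
\begin{equation}\label{E:lower}
v(f|W_N)=k\,v_p(N)+v(f|S)\geq v(f)-k\epsilon.
\end{equation}
Replacing $f$ by $f|W_N$ and using $W_N^2=(-N)^k$ gives $v(f)+k\,v_p(N)\geq v(f|W_N)-k\epsilon$. These two inequalities are the assertion of the theorem. \qed

\subsection{Proof of Theorem~\ref{T:integrality}}

By Proposition~\ref{P:Shimura}(i), we can choose $K$ so that $f$ has coefficients in $\OO_K$. Part (i) then follows from (\ref{E:lower}), applied to every prime $\p$.

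For part (ii), take $\sigma$ and $\lambda$ as in Proposition~\ref{P:Shimura}(ii). The map $\gamma\mapsto\gamma_\lambda$ permutes the image modulo $N$ of each of $\Gamma_0(N)$ and $\Gamma_1(N)$, so $\sigma$ preserves $M_k(\Gamma_0(N))$ and $M_k(\Gamma_1(N))$. We have $S_\lambda\equiv\mat{\lambda}00{\lambda^{-1}}S \pmod N$, and conjugation by $\mat0{-1}N0$ exchanges the diagonal entries of a matrix in $\Gamma_0(N)$. Hence
\begin{equation}\label{E:Galois}
\sigma(F|W_N)=(F|\ang{\lambda^{-1}})|W_N=(F|W_N)|\ang{\lambda}\quad\text{ for all $F\in M_k(\Gamma_1(N),\QQ)$}.
\end{equation}
If $f\in M_k(\Gamma_0(N),\ZZ)$, then $f|W_N$ has rational coefficients by (\ref{E:Galois}). Their valuations are integers, so the lower bound $-k\epsilon$ from (\ref{E:lower}) improves to $-\lfloor k\epsilon\rfloor$. This proves (ii) for such $f$.

In general, let $\{\omega_i\}$ be a $\ZZ$-basis of $\OO_K$ and write $f=\sum_i\omega_if_i$ with $f_i\in\ZZ\brak{q}$. If $\{\omega_i^*\}$ is the dual basis for the trace form, then $f_i=\sum_{\sigma\colon K\hookrightarrow\CC}\sigma(\omega_i^*f)$. So each $f_i$ lies in $M_k(\Gamma_0(N),\ZZ)$, and (ii) follows by linearity. \qed

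\section{Verification of Zywina's algorithm}\label{S:algorithm}

For completeness, we derive the facts on which the algorithm of \cite[\S1.3]{Zyw} depends. The deduction is essentially the one in \cite[\S5]{Zyw}.

Let $\calM\subseteq M_k(\Gamma_1(N))$ be a subspace that is preserved by $W_N$ and the diamond operators, and is spanned by $\calM(\ZZ)=\calM\cap\ZZ\brak{q}$. A $\ZZ$-basis $f_1,\ldots,f_g$ of $\calM(\ZZ)$ is then a basis of $\calM$. Define matrices $W$ and $D_d$ by
\[
f_i|W_N=\sum_jW_{i,j}\,f_j\quad\text{ and }\quad f_i|\ang{d}=\sum_j(D_d)_{i,j}\,f_j.
\]
Let $Q$ be the least divisor of $N$ such that $D_d$ depends only on $d$ modulo $Q$. Let $A$ be the matrix whose $i$-th row lists the first $n$ coefficients of $f_i$, with $n$ so large that $A$ has rank $g$. Let $\alpha$ be the product of the pivots in the Hermite normal form of $A$. For $0\leq b<\varphi(Q)$, put
\[
\beta_b=W\sum_{d\in(\ZZ/Q\ZZ)^\times}\zeta_Q^{db}\,D_d.
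\]

\begin{cor}\label{C:algorithm}
Each $D_d$ lies in $\GL_g(\ZZ)$, and $B_{k,N}\,\alpha\, W$ has entries in $\ZZ[\zeta_Q]$. Moreover, $\beta_b=\Tr_{\QQ(\zeta_Q)/\QQ}(\zeta_Q^bW)$, so $B_{k,N}\,\alpha\,\beta_b$ has entries in $\ZZ$.
\end{cor}
\begin{proof}
Take $\sigma$ and $\lambda$ as in Proposition~\ref{P:Shimura}(ii). For $\gamma\in\Gamma_0(N)$, the matrices $\gamma$ and $\gamma_\lambda$ define the same diamond operator, so $f_i|\ang{d}$ has rational coefficients. These are integers by Lemma~\ref{L:diamond}. Thus $D_d$ and its inverse $D_{d^{-1}}$ are integer matrices.

By (\ref{E:Galois}), we have $\sigma(W)=WD_\lambda$. So $W$ has entries in $\QQ(\zeta_Q)$, and summing $\sigma(\zeta_Q^bW)$ over the Galois group of this field gives $\beta_b$.

Let $P$ be the square submatrix of $A$ formed by the columns in which the pivots occur; then $\det P=\pm\alpha$. The entries of $WP$ are Fourier coefficients of the forms $f_i|W_N$. By Theorem~\ref{T:integrality}, the entries of $B_{k,N}WP$ are algebraic integers. Multiplying by the adjugate of $P$ shows that the same holds for $B_{k,N}\,\alpha\,W$.
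\end{proof}

So the matrices $D_d$ and $B_{k,N}\,\alpha\,\beta_b$ can be found by rounding sufficiently good approximations. The trace form of $\QQ(\zeta_Q)$ is non-degenerate, so the $\beta_b$ then determine $W$ by linear algebra.

\begin{remark}
In \cite[\S4]{Zyw}, the approximations come from newforms and Eisenstein series. If efficiency is not a concern, they can be obtained from point values (compare \cite{Collins}), provided one can compute arbitrarily many coefficients of each $f=f_i$.

Indeed, let $t=[\SL_2(\ZZ):\Gamma_1(N)]$. Expanding the product of $x-f|\gamma$ over the cosets shows that $f^t+b_1f^{t-1}+\cdots+b_t=0$ for some $b_s\in M_{ks}(\SL_2(\ZZ))$. Writing the $b_s$ as polynomials in $E_4$ and $E_6$ and using the valence formula, one finds such a relation by solving a finite linear system over $\QQ$. It gives the explicit bound $|f|\leq 2\max_s|b_s|^{1/s}$, and Cauchy's estimate then bounds the tails of the $q$-expansion. So $f$ can be evaluated to any accuracy. Since the $f_i$ are linearly independent, a search with increasing precision finds points $\tau_1,\ldots,\tau_g$, with rational real and imaginary parts, for which $V=(f_i(\tau_j))$ is invertible. We can now approximate $W$ and $D_d$ from $WV=(\tau_j^{-k}f_i(-1/(N\tau_j)))$ and $D_dV=((f_i|\ang{d})(\tau_j))$.
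\end{remark}

\end{document}
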